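# A uniform Berry–Esseen theorem for weakly random Möbius maps of the Riemann sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random $\mathrm{SL}(2,\mathbb C)$ matrices close to non-resonant random rotations about a common axis. We approximate the radial law of every stationary measure by an explicit law in Kolmogorov distance, and we give a closed formula for the Lyapunov exponent with a cubic error. No invariant disc and no irreducibility are assumed. The bounds remain uniform when the maps nearly share an invariant circle or a fixed point. This strengthens the main theorems of Dorsch and Schulz-Baldes and solves their open problem on the non-monotone case. We also obtain the perturbative formula for the variance that they asked for.

## 1. Previous results

Let $T$ be a random element of $\mathrm{SL}(2,\mathbb C)$, acting on the Riemann sphere by the Möbius map $z\mapsto Tz$. A probability measure $\mu$ is *stationary* if $\int\mathbb E\,\Phi(Tz)\,d\mu=\int\Phi\,d\mu$ for all bounded Borel $\Phi$. For independent copies $T_k$ of $T$, the Lyapunov exponent is $\gamma=\lim N^{-1}\mathbb E\log\|T_N\cdots T_1\|$.

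Dorsch and Schulz-Baldes [1] study families
$$T^{\epsilon,\delta}=\mathrm{diag}(e^{i\eta},e^{-i\eta})\exp\big[\epsilon P+\epsilon^2P'+i\delta Q+O(\epsilon^3,\epsilon\delta,\delta^2)\big].\tag{1}$$
Here $P,P',Q\in\mathrm{su}(1,1)$ are bounded and random, $T^{\epsilon,0}\in\mathrm{SU}(1,1)$, and $\mathbb Ee^{2i\eta}\ne1\ne\mathbb Ee^{4i\eta}$. They assume strong irreducibility, non-compactness, and a *monotonicity* condition which makes the unit disc $\mathbb D$ invariant for $\delta\ge0$.

Suppose that the constants $\mathcal C,\mathcal D$ recalled in (6) are positive, and put $\lambda=2\mathcal C\delta/(\mathcal D\epsilon^2)$. Their main results are
$$\int f(|z|^2)\,d\mu=\int_0^1 f(s)\,\frac{\lambda e^{-\lambda s/(1-s)}}{(1-s)^2}\,ds+O(\epsilon,\delta/\epsilon)\qquad(f\in C^2[0,1]),\tag{2}$$
$$\gamma=\mathcal C\delta+\mathcal D\epsilon^2+O(\epsilon^3,\epsilon\delta,\delta^2).\tag{3}$$
To my knowledge these are still the best rigorous results for this problem. They leave three questions.

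1. The constant in (2) involves the solution of a $\lambda$-dependent differential equation, and its dependence on $\lambda$ is not estimated. Also, a fixed smooth $f$ cannot resolve the shape of the law as $\lambda\to0$ or $\lambda\to\infty$.
2. Without monotonicity, [1, §1.7] gives only numerics. Finding the distributions observed for $\mathcal C=0$ is stated there as an open problem.
3. A formula for the variance in the central limit theorem is left open in [1, §1.6]. The case $\delta=0$ is treated in [3].

For one-parameter families satisfying a coupling hypothesis, [4] gives a general approximation of stationary averages of smooth functions.

Several of the formulas have counterparts for continuum models in the diffusion or random phase approximation. The law in (2) appears in [5, 6]. Its $\lambda\to0$ scaling limit is the Wigner delay law [7]; see [8] for a recent account. The reflection law for complex white noise, a special case of (5) below, was derived in [9]. The scaling function of Theorem 4 was predicted in the physics literature on absorbing media [6, 10].

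## 2. New results

### 2.1 The general theorem

Write
$$Tz=e^{\xi/2+i\phi}\,\frac{z+b}{1+\bar cz},\qquad e^{\xi/2+i\phi}=\frac{T_{11}}{T_{22}},\quad b=\frac{T_{12}}{T_{11}},\quad \bar c=\frac{T_{21}}{T_{22}},\tag{4}$$
with $\xi,\phi$ real. Since $\det T=1$, we have $\log|T_{22}|=-\xi/4-\frac12\log|1-b\bar c|$.

For $m\in\mathbb R$ and a polynomial $q$ of degree two which is positive on $[0,\infty)$, define
$$x(s)=\int_0^s\frac{ds'}{q(s')},\qquad \ell=x(\infty),\qquad U_{q,m}(s)=\frac{1-e^{-mx(s)}}{1-e^{-m\ell}}.\tag{5}$$
Thus $U_{q,m}$ is the distribution function of the density proportional to $e^{-mx(s)}/q(s)$. All formulas are extended to $m=0$ by continuity.

**Theorem 1.** For every $K\ge1$ there are $\kappa_0,C>0$ with the following property. Let $0<\kappa\le\kappa_0$ and assume:

- **(H1)** $|\xi|,|b|,|c|\le\kappa$ almost surely, and $\mathbb Eb=\mathbb Ec=0$.
- **(H2)** $|1-\mathbb Ee^{ij\phi}|\ge1/K$ for $j=1,2$.
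- **(H3)** The polynomial $q(s)=\mathbb E\big[|b-sc|^2+\frac12s\xi^2\big]$ has degree two and is positive on $[0,\infty)$. Almost surely, $|b-sc|^2+\frac12s\xi^2\le K^2q(s)$ for all $s\ge0$.

Put $m=-\mathbb E\xi$ and $\tau=\kappa+\sqrt{|m|}$. Then, for every stationary $\mu$, every $s\in[0,\infty]$ and every $j\in\mathbb Z$,

**(a)** $\displaystyle\big|\mu(|z|^2\le s)-U_{q,m}(s)\big|\le C\tau$;

**(b)** $\displaystyle|1-\mathbb Ee^{ij\phi}|\,\Big|\int_{|z|^2\le s}e^{ij\arg z}\,d\mu\Big|\le C|j|\tau$, where the integrand is $0$ at $z=0,\infty$;

**(c)** $\displaystyle\Big|\gamma-\frac12\operatorname{Re}\mathbb E(b\bar c)-\frac m4\coth\frac{m\ell}2\Big|\le C\kappa^3$.

The centring in (H1) can always be achieved by a small conjugation (§7). The inequality in (H3) plays the role of the moment ratio in the classical Berry–Esseen theorem. It is automatic if $T$ takes finitely many values, each with probability at least $K^{-2}$. No quantitative lower bound on $q$ is required.

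### 2.2 Two-parameter families

Let $\kappa=|\epsilon|+|\delta|$. We assume $\mathbb Ee^{2i\eta}\ne1\ne\mathbb Ee^{4i\eta}$ and
$$\begin{aligned}\phi&=2\eta+O(\kappa),& b+c&=2\epsilon u+O(\kappa^2),\\ \xi&=-4\delta a+O(\kappa|\delta|),\qquad& b-c&=2\delta w+O(\kappa|\delta|),\end{aligned}\tag{F}$$
with bounded random variables $u,w\in\mathbb C$, $a\in\mathbb R$ and deterministic error constants.

For (1), one has $u=P_{12}$, $w=iQ_{12}$ and $a=-iQ_{11}$. Both $\xi$ and $b-c$ vanish on $\mathrm{SU}(1,1)$. Hence (F) holds whenever the second derivatives of $T^{\epsilon,\delta}$ are uniformly bounded, as in all the transfer matrix models of [1]. For $|\delta|\ge\mathrm{const}\cdot\epsilon^2$ it follows from (1) alone.

For a random variable $X$ put
$$X^\circ=\frac{\mathbb EX}{1-\mathbb Ee^{-2i\eta}},\qquad \hat X=X-(1-e^{-2i\eta})X^\circ .$$
The constants of [1] are
$$\mathcal C=\mathbb Ea,\qquad \mathcal D=\tfrac12\mathbb E|u|^2+\operatorname{Re}\big(\overline{u^\circ}\,\mathbb E[e^{2i\eta}u]\big)=\tfrac12\mathbb E|\hat u|^2.\tag{6}$$
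Define
$$q_0(s)=\mathbb E\big|\epsilon(1-s)\hat u+\delta(1+s)\hat w\big|^2+8\delta^2s\,\mathbb Ea^2,\qquad \ell_0=\int_0^\infty\frac{ds}{q_0(s)},$$
$$m_0=-\mathbb E\xi+4\epsilon\delta\operatorname{Re}\mathbb E\big[e^{-2i\eta}(u^\circ\bar w-w^\circ\bar u)\big]=4\mathcal C\delta+O(\kappa|\delta|).$$

**Theorem 2.** Assume (F), $\delta\ne0$, and one of the following:

- (i) $\hat u$ and $\hat w$ are linearly independent over $\mathbb R$ as random variables;
- (ii) $\mathcal D>0$, $\mathbb Ea^2>0$, and $|\delta/\epsilon|$ is sufficiently small.

Then, for small $\kappa$ and every stationary $\mu$,
$$\sup_s\big|\mu(|z|^2\le s)-U_{q_0,m_0}(s)\big|=O\big(\kappa+\sqrt{|\mathcal C\delta|}\big),$$
$$\gamma=\mathcal D\epsilon^2-\frac{\delta^2}2\mathbb E|\hat w|^2+\frac{m_0}4\coth\frac{m_0\ell_0}2+O(\kappa^3).$$
The constants do not depend on $(\epsilon,\delta)$. Both statements persist if $m_0$ is changed by $O(\kappa^2|\delta|)$.

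No monotonicity is assumed, and $\mathcal C$ may have either sign or vanish. In the generic case (i), all ratios of $\epsilon$ to $\delta$ are covered. The formula for $\gamma$ identifies the second-order terms which (3) leaves in the error.

**Corollary 3.** Assume (F), $\mathcal C,\mathcal D>0$, $\delta>0$ and $\epsilon\neq0$. Then every stationary $\mu$ satisfies
$$\sup_{0\le s<1}\Big|\mu(|z|^2>s)-e^{-\lambda s/(1-s)}\Big|\le C\big(|\epsilon|+\delta/|\epsilon|\big),$$
with $C$ independent of $\lambda\in(0,\infty)$.

So (2) holds for every $f$ of bounded variation, uniformly in $\lambda$. Monotonicity is not needed: the mass outside $\mathbb D$ is bounded by the same error. If $\epsilon\to0$ and $\lambda\to0$ at any relative speed, $(1-|z|^2)/\lambda$ converges in law to the reciprocal of a standard exponential variable.

**Theorem 4.** In the setting of Corollary 3, assume also that $T\mathbb D\subset\mathbb D$ almost surely and that $\kappa$ is small. Then the upper and lower limits of $N^{-1}\operatorname{Var}\log\|T_N\cdots T_1\|$ are both
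$$\mathcal D\epsilon^2\Big(1-\lambda e^\lambda\int_\lambda^\infty\frac{e^{-v}}v\,dv\Big)+O\big(|\epsilon|^3+|\epsilon|\delta+\delta^2\big),$$
uniformly in $\lambda$.

### 2.3 The open problem of [1, §1.7]

Consider the Anderson model at energy $-2\cos k$, where $k\in(0,\pi)\setminus\{\pi/2\}$. Let the potential be $V=\epsilon X_1+i\delta X_2$, with $X_1,X_2$ real, bounded, centred and not almost surely zero. By [1, §5], the transfer matrix is conjugate to
$$\begin{pmatrix}e^{-ik}&0\\0&e^{ik}\end{pmatrix}\begin{pmatrix}1+\zeta&\zeta\\-\zeta&1-\zeta\end{pmatrix},\qquad\zeta=\frac{iV}{2\sin k}.$$
Here $\hat u=iX_1/(2\sin k)$ and $a=-\hat w=X_2/(2\sin k)$, so (i) holds and $\mathcal C=0$. Also $\xi=4\operatorname{Re}\zeta+O(\kappa^2|\delta|)$, so we may take $m_0=0$.

Put $\alpha=\epsilon^2\mathbb EX_1^2$ and $\beta=\delta^2\mathbb EX_2^2$. By Theorem 2, the law of $|z|^2$ is within Kolmogorov distance $O(\kappa)$ of the law with density
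$$\frac{\mathrm{const}}{\alpha(1-s)^2+\beta(1+10s+s^2)},\qquad s\ge0.$$
The regimes $\beta\ll\alpha$ and $\beta\gg\alpha$ give the two distributions asked for in [1]. Moreover,
$$\gamma=\frac1{8\sin^2k}\Big[\alpha-\beta+(\alpha+\beta)\frac{\sin\vartheta}{\vartheta}\Big]+O(\kappa^3),\qquad\cos\vartheta=\frac{5\beta-\alpha}{\alpha+\beta},$$
where $\vartheta\in[0,\pi)\cup i\mathbb R$.

### 2.4 Method

We combine the oscillatory phase argument of [2, 1] with the generator form of Stein's method [12]. In §5 we use a smoothing and absorption step in the spirit of [13]. Uniformity comes from measuring errors in units of the local step size, in a coordinate in which the Stein operator has constant coefficients.

Apart from textbook facts, we use one published result [11]: for a compactly supported law, some stationary $\mu$ satisfies
$$\gamma=\int\mathbb E\log\frac{\|Tv\|}{\|v\|}\,d\mu(z),\tag{7}$$
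where $v\in\mathbb C^2$ represents $z$. Resonant rotations, which are excluded in [1], are not treated here either.

## 3. The geometry of one step

In §§3–6 we assume (H1)–(H3), and $\mu$ is stationary. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $K$. We take $\kappa$ small, so that $\tau\le2\sqrt\kappa$ is small too.

**Normalisations.** Conjugation by a dilation $z\mapsto dz$, $d>0$, replaces $(b,c)$ by $(db,c/d)$ and $q(s)$ by $d^2q(s/d^2)$. It preserves the centring, (H2), (H3) and the conclusions. We may therefore assume
$$\mathbb E|b|^2=\mathbb E|c|^2=\sigma^2,\qquad0<\sigma\le\kappa .$$
From now on we use $|\xi|\le\kappa$ and the bounds $|b|,|c|\le K\sigma$, which follow from (H3) at $s=0$ and $s\to\infty$.

Conjugation by the inversion $z\mapsto1/\bar z$ replaces $(\xi,\phi,b,c)$ by $(-\xi,\phi,c,b)$. It replaces $(m,x,U)$ by $(-m,\ell-x,1-U)$, where $U=U_{q,m}$, and it preserves $\gamma$. We may therefore assume $m\ge0$.

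**Lemma 5 (oscillatory phases).** Let $\Phi$ be bounded and Borel. If $|\Phi(Tz)-e^{ij\phi}\Phi(z)|\le\mathcal E(z)$ almost surely, then
$$|1-\mathbb Ee^{ij\phi}|\,\Big|\int\Phi\,d\mu\Big|\le\int\mathcal E\,d\mu .$$

*Proof.* Take expectations, integrate, and use stationarity. ∎

**Coordinates.** Write $z=e^{t/2+i\theta}$ and $s=e^t$. Put
$$\omega=e^{-i\theta},\qquad b_t=be^{-t/2},\qquad c_t=ce^{t/2},\qquad W=b_t-c_t.$$
The radial and angular step sizes are measured by the positive functions $n$ and $h$:
$$n(t)^2=\frac{q(s)}s=\mathbb E|W|^2+\tfrac12\mathbb E\xi^2=n(0)^2+4\sigma^2\sinh^2\tfrac t2,\qquad h(t)=2\sigma\cosh\tfrac t2 .$$
Primes denote $t$-derivatives. From (H3), these formulas and $n(0)\le3\kappa$, we get
$$|\xi|\le\sqrt2Kn,\qquad|W|\le Kn,\qquad|b_t|+|c_t|\le Kh,\tag{8}$$
$$|n'|,|h'|\le h/2,\qquad h\le n+2\kappa,\qquad n\le h+3\kappa.\tag{9}$$
Since $x'=n^{-2}$ and $n$ is even,
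$$y:=\min(x,\ell-x)=\int_{|t|}^\infty n(v)^{-2}\,dv.$$
We regard functions of $s$, $t$ or $x$ as functions on the sphere. A subscript $x$ denotes the derivative $\partial_x=n^2\partial_t$. In particular,
$$\rho:=U_x=\frac{me^{-mx}}{1-e^{-m\ell}}\le(m+\ell^{-1})e^{-mx}.\tag{10}$$

**Lemma 6.** We have $\ell\ge y(2)\gtrsim\kappa^{-2}$, where $y(2)$ is the value at $t=2$. For all $t$,
$$ynh\le\pi,\qquad \frac1n\lesssim\sqrt y+\kappa y,\qquad\frac{(m+\ell^{-1})e^{-my/2}}n\lesssim\tau.\tag{11}$$

*Proof.* Let $t,v\ge0$, and let $n,h,y$ denote the values at $t$. The addition formula for $\sinh$ gives $n(t+v)^2\ge n^2+h^2v^2/4$. Integrating the reciprocal gives $y\le\pi/(nh)$.

By (9), $n(t+v)+2\kappa\le(n+2\kappa)e^{v/2}$. Hence $n(t+v)\le2n$ for $v\le n/(n+2\kappa)$, and so
$$y\ge\frac1{4n(n+2\kappa)}.$$
This gives the second bound in (11). It also gives $y(2)\gtrsim\kappa^{-2}$, since $n(2)\lesssim\kappa$. The third bound follows from the second, because
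$$m\sqrt y\,e^{-my/2}\lesssim\sqrt m,\qquad mye^{-my/2}\lesssim1,\qquad \sqrt y/\ell\lesssim\kappa,\qquad y/\ell\le1.\qquad∎$$

**The bulk.** Let $h_0=1/(24K)$ and $\mathcal B=\{h\le h_0\}$. For $z\in\mathcal B$, (4) gives
$$\Delta:=t(Tz)-t(z)=\xi+2\operatorname{Re}\int_{c_t\omega}^{b_t\omega}\frac{dv}{1+v}.$$
The segment of integration has length $|W|$. Therefore (8) yields $|\Delta|\le6Kn$ and
$$\Delta=\xi+2\operatorname{Re}(W\omega)-\operatorname{Re}\big((b_t^2-c_t^2)\omega^2\big)+O(nh^2),\qquad b_t^2-c_t^2=O(nh),\tag{12}$$
$$\theta(Tz)=\theta+\phi+O(h)\pmod{2\pi}.\tag{13}$$
Let $J(t)=[t-6Kn(t),\,t+6Kn(t)]$. For $\kappa\le h_0$, (9) shows that $J(t)\subset[t-1,t+1]$ and that
$$h\asymp h(t),\qquad|n/n(t)-1|\le5Kh(t)\le\tfrac14\qquad\text{on }J(t).\tag{14}$$
We write $\operatorname{osc}f$ for the oscillation of $f$ over $J(t)$.

**The caps.** The complement of $\mathcal B$ consists of two caps, around $0$ and $\infty$. In the cap around $0$ we have $|z|,|Tz|\lesssim\sigma$. Also $q(s)\ge\sigma^2(1-s)^2$, so $x(s)\le2s/\sigma^2$ for $s\le1/2$. The other cap is symmetric. Thus, for $z\notin\mathcal B$,
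$$y(z)\lesssim1,\qquad|x(Tz)-x(z)|\lesssim1,\qquad\Big|\int_{t(z)}^{t(Tz)}y\,dt\Big|\lesssim1.\tag{15}$$
The same bound on $x$ shows that $\int_{\mathbb R}y\,dt<\infty$.

**Lemma 7.** There is $C_1=C_1(K)$ such that $\operatorname{osc}U\le C_1\tau$ on $\mathcal B$, and $|U(Tz)-U(z)|\le C_1\tau$ for all $z$. The latter bound holds for every Möbius map whose parameters satisfy the inequality in (H3).

*Proof.* By (10) and (11), $U'=\rho/n^2\lesssim\tau/n$. With (14), this handles the bulk. In the caps, use (15) and $\rho\lesssim\tau^2$. Only (8) was used about the map, and (8) follows from the inequality in (H3). ∎

## 4. The mass near the poles

Let $\Omega_-=\{|z|\le1\}$ and $\Omega_+=\{|z|\ge1\}$.

**Lemma 8.** $\displaystyle\int_{\Omega_\pm}\min(h,1)\,d\mu\lesssim\tau\,\mu(\Omega_\pm)$.

*Proof.* The proof does not use the sign of $m$, so by inversion it suffices to treat $\Omega_-$.

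Put $\zeta=z/\sigma$ and $\beta=b/\sigma$. Then $\mathbb E\beta=0$, $\mathbb E|\beta|^2=1$ and $|\beta|\le K$. Let $\langle\zeta\rangle=(R^2+|\zeta|^2)^{1/2}$, where $R\ge4K$ will be fixed below and $R\tau\le1$. Until then, constants do not depend on $R$.

Let $A=\{|\zeta|\le1/\tau\}\subset\Omega_-$. On $A$ we have $Tz/\sigma=e^{i\phi}(\zeta+D)$, where
$$D=\beta+\Big(\frac{e^{\xi/2}}{1+\bar cz}-1\Big)(\zeta+\beta).$$
The first bracket is $O(\kappa)$ and has expectation $O(\tau^2)$. Hence, on $A$,
$$D=\beta+O(\kappa\langle\zeta\rangle)=O(1),\qquad|D|\le\tfrac12\langle\zeta\rangle,\qquad\mathbb ED=O(\tau).$$

Fix a smooth cutoff $\chi_0$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty]$. Put $\psi(\zeta)=\langle\zeta\rangle\chi_0(\tau|\zeta|)$. Then
$$|\nabla^k\psi|\lesssim\langle\zeta\rangle^{1-k}\quad(k=1,2,3),\qquad\psi_{\zeta\bar\zeta}\ge\frac1{4\langle\zeta\rangle}-O(\tau).$$
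For $z\notin A$, both $\zeta$ and $Tz/\sigma$ lie outside the support of $\psi$. Indeed,
$$|Tz|\ge e^{-\kappa/2}\frac{|z|-K\sigma}{1+K\sigma|z|}>\frac\sigma{2\tau}\qquad\text{for }|z|>\sigma/\tau .$$

Since $\psi$ is radial, Taylor's formula gives, on $A$,
$$\mathbb E\psi(Tz/\sigma)-\psi(\zeta)=\psi_{\zeta\bar\zeta}+\operatorname{Re}\big(\mathbb E[\beta^2]\,\psi_{\zeta\zeta}\big)+O(\tau+\langle\zeta\rangle^{-2}),$$
$$\psi_{\zeta\zeta}(Tz/\sigma)=e^{-2i\phi}\psi_{\zeta\zeta}(\zeta)+O(\langle\zeta\rangle^{-2}).$$
Integrate the first identity against $\mu$, and apply Lemma 5 to the second. This gives
$$\int_A\langle\zeta\rangle^{-1}d\mu\le C\tau\mu(A)+C\int_A\langle\zeta\rangle^{-2}d\mu\le C\tau\mu(A)+\frac CR\int_A\langle\zeta\rangle^{-1}d\mu .$$
Fix $R=\max(2C,4K)$ and absorb the last term.

On $\Omega_-\setminus A$ we have $\langle\zeta\rangle^{-1}\le\tau$. Finally, $h\le2/|\zeta|$ on $\Omega_-$, so $\min(h,1)\lesssim\langle\zeta\rangle^{-1}$ there. ∎

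## 5. Proof of Theorem 1(a) and (b)

Let $\mathcal AF=F_x-mF$.

**Lemma 9 (approximate Stein identity).** Let $F\in C^1[0,\ell]$ be real, with $F(0)=F(\ell)=0$ and $|F_x|\le L$. Then
$$\Big|\int\mathcal AF\,d\mu\Big|\lesssim L\tau\,\mu(Z)+\int_{Z\cap\mathcal B}\operatorname{osc}F_x\,d\mu,$$
where $Z$ is the whole sphere. If $F$ vanishes for $t\le1$, one may take $Z=\Omega_+$.

*Proof.* Let $g$ be a primitive of $F$ with respect to $t$. Since $|F|\le Ly$, it extends continuously to the sphere. Also $g''=F_x/n^2$. Put
$$\mathcal E=Lh+\operatorname{osc}F_x\ \text{ on }\mathcal B,\qquad\mathcal E=L\ \text{ on the caps}.$$
On $\mathcal B$, Taylor's formula and (14) give
$$g(t+\Delta)-g(t)=F\Delta+F_x\frac{\Delta^2}{2n^2}+O(\mathcal E).$$
By (12) and $\mathbb EW=0$,
$$\mathbb E\Delta=-m-\operatorname{Re}\big(\mathbb E[b_t^2-c_t^2]\omega^2\big)+O(nh^2),$$
$$\tfrac12\mathbb E\Delta^2=n^2+2\operatorname{Re}\big(\mathbb E[\xi W]\omega\big)+\operatorname{Re}\big(\mathbb E[W^2]\omega^2\big)+O(n^2h).$$
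The first bound in (11) gives $|F|nh^2\le\pi Lh$. Therefore
$$\mathbb Eg(Tz)-g(z)=\mathcal AF+\operatorname{Re}(A_1\omega+A_2\omega^2)+O(\mathcal E),\tag{16}$$
where
$$A_1=2F_x\frac{\mathbb E[\xi W]}{n^2},\qquad A_2=F_x\frac{\mathbb E[W^2]}{n^2}-F\,\mathbb E[b_t^2-c_t^2].$$

By (8) and (11), $|A_j|\lesssim L$ for all real $t$. Since $|W'|,|n'|\lesssim h$, the two quotients have $t$-derivatives $O(h/n)$. Moreover,
$$\big|\big(F\,\mathbb E[b_t^2-c_t^2]\big)'\big|\lesssim Lh/n+Lyh^2\lesssim Lh/n .$$
Hence $\operatorname{osc}A_j\lesssim\mathcal E$ on $\mathcal B$. Put $\Phi_j=A_j\omega^j$, with value $0$ at the poles. By (13),
$$\Phi_j(Tz)=e^{-ij\phi}\Phi_j(z)+O(\mathcal E).\tag{17}$$

Both (16) and (17) also hold on the caps, because by (15) every term in them is $O(L)$ there. Now integrate (16), and apply Lemma 5 to (17). We obtain $|\int\mathcal AF\,d\mu|\lesssim\int\mathcal E\,d\mu$. Since $h>h_0$ on the caps, Lemma 8 gives the claim.

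If $F$ vanishes for $t\le1$, then (16) and (17) hold with zero error for $|z|<1$, because $t(Tz)<1$ there. So only the integral of $\mathcal E$ over $\Omega_+$ occurs. ∎

**Proof of (a).** First take $F=x(\ell-x)/\ell$. It satisfies $F\ge y/2$ and $|F_x|\le1$. Lemma 9 gives $m\int y\,d\mu\lesssim1$. By (11) and Jensen's inequality,
$$\int\frac mn\,d\mu\lesssim\sqrt m+\kappa=\tau.\tag{18}$$

Next let $H:[0,1]\to[0,1]$ be continuous, with mean $H_*=\int_0^1H$. Put
$$F=\frac1\rho\int_0^U(H(v)-H_*)\,dv.$$
Then $F$ vanishes at both ends. Since $\rho_x=-m\rho$, it satisfies $\mathcal AF=H(U)-H_*$. Also $m|F|\le m(1-U)/\rho\le1$, so $|F_x|\le2$. As $\operatorname{osc}x\lesssim1/n$, we get
$$\operatorname{osc}F_x\lesssim\operatorname{osc}H(U)+m/n.$$
Lemma 9 and (18) now give
$$\Big|\int H(U)\,d\mu-H_*\Big|\lesssim\tau+\int_{\mathcal B}\operatorname{osc}H(U)\,d\mu.\tag{19}$$

Let $d=\sup_{0\le v\le1}|\mu(U\le v)-v|$, which is the quantity to be bounded. Let $r\ge C_1\tau$. For $v\in\mathbb R$, let $H_v$ equal $1$ on $(-\infty,v]$, equal $0$ on $[v+r,\infty)$, and be linear in between. By Lemma 7,
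$$\int_{\mathcal B}\operatorname{osc}H_v(U)\,d\mu\le\frac{C_1\tau}r\,\mu(v-r\le U\le v+2r)\le\frac{C_1\tau}r(3r+2d).$$
Since $H_{v-r}\le\mathbf 1_{(-\infty,v]}\le H_v$, (19) implies
$$d\le r+C_2\tau+C_2\tau d/r$$
with $C_2=C_2(K)$. Choosing $r=\max(C_1,2C_2)\tau$ gives $d\lesssim\tau$. ∎

**Proof of (b).** Let $j\neq0$ and $\Phi=e^{ij\theta}\mathbf 1_{\{U\le v\}}$. By (13) and Lemma 7,
$$|\Phi(Tz)-e^{ij\phi}\Phi(z)|\lesssim|j|\min(h,1)+\mathbf 1_{\{|U-v|\le C_1\tau\}}.$$
Apply Lemma 5, Lemma 8 and part (a). ∎

## 6. Proof of Theorem 1(c)

Choose $\mu$ satisfying (7). Put $\gamma_0=\frac m4+\frac12\operatorname{Re}\mathbb E(b\bar c)$ and $\rho_\ell=m/(e^{m\ell}-1)$. The claim is equivalent to
$$2(\gamma-\gamma_0)=\rho_\ell+O(\kappa^3).\tag{20}$$

**Step 1: smooth test functions.** Let $Y=s/(1+s)$. Let $F$ be a fixed smooth function of $Y\in[0,1]$ which vanishes at $Y=0$, and let $F_\infty$ be its value at $Y=1$. We show that
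$$\int\mathcal AF\,d\mu=2F_\infty(\gamma-\gamma_0)+O_F(\kappa^3).\tag{21}$$

A $t$-primitive of $F$ has the form $g=F_\infty\log(1+s)+g_1(Y)$, with $g_1$ smooth on $[0,1]$. Consider
$$\begin{aligned}\Xi&=F_\infty\log\frac{\|Tv\|^2}{\|v\|^2}+g_1(Y(Tz))-g_1(Y(z))\\&=g(Tz)-g(z)+F_\infty\log|T_{22}(1+\bar cz)|^2 .\end{aligned}$$
By the first expression, $\int\mathbb E\,\Xi\,d\mu=2F_\infty\gamma$. That expression also shows that $\Xi$ does not depend on $\phi$ and is smooth in $(z,\xi,b,c)$, with $z$ ranging over the whole sphere. So $\Xi$ equals its second-order Taylor polynomial in $(\xi,b,c)$ up to a uniform error $O_F(\kappa^3)$.

We compute this polynomial away from the poles, using the second expression and the expansion (12). Its expectation is
$$\mathcal AF+2F_\infty\gamma_0+\operatorname{Re}(\Phi_1+\Phi_2),$$
where $\Phi_1=A_1\omega$ and $\Phi_2=(A_2-F_\infty\mathbb Ec_t^2)\omega^2$, with $A_j$ as in §5.

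Up to a factor 2, the $\Phi_j$ are angular Fourier components of the expected quadratic part of $\Xi$. They are therefore smooth on the sphere, with Lipschitz constants $O_F(\kappa^2)$. The spherical distance from $Tz$ to $e^{i\phi}z$ is $O(\kappa)$. Hence Lemma 5 gives $\int\Phi_j\,d\mu=O_F(\kappa^3)$, which proves (21).

**Step 2: comparison with the exact solution.** The function $G=(e^{mx}-1)/(e^{m\ell}-1)$ satisfies $\mathcal AG=\rho_\ell$. Put $I=e^{-m(\ell-x)/2}$. Using $\ell-x\ge y$ and Lemma 6, we find
$$0\le G\le I,\qquad 0\le G_x\lesssim\tau^2I^2,\qquad G_{xx}/n=mG_x/n\lesssim\tau^3I .$$
Fix a smooth $\chi(t)\in[0,1]$, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. By (9),
$$|\chi_x|\lesssim\kappa^2,\qquad|\chi_x|/n\lesssim\kappa,\qquad|\chi_{xx}|/n\lesssim\kappa^3 .$$

Write $G-\chi=F_1+F_2$, with $F_1=(1-\chi)G$ and $F_2=\chi(G-1)$. Both functions vanish at $x=0$ and $x=\ell$. On the support of $F_1$ we have $\ell-x\ge y(2)\gtrsim\kappa^{-2}$, and so
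$$I\lesssim(1+\sqrt m/\kappa)^{-3}=(\kappa/\tau)^3.$$
Consequently,
$$|(F_1)_x|\lesssim\kappa^3/\tau,\qquad|(F_1)_{xx}|/n\lesssim\kappa^3,\qquad|(F_2)_x|\lesssim\tau^2,\qquad|(F_2)_{xx}|/n\lesssim\tau^3 .$$
By (14), $\operatorname{osc}F_x\lesssim\sup(|F_{xx}|/n)$. Apply Lemma 9 to $F_1$, and its localised form to $F_2$. We obtain
$$\int\mathcal A\chi\,d\mu=\rho_\ell+O\big(\kappa^3+\tau^3\mu(\Omega_+)\big).\tag{22}$$

**Step 3: the mass of $\Omega_+$.** We claim that $\mu(\Omega_+)\lesssim(\kappa/\tau)^3$. This is trivial if $m\le\kappa^2$, so assume $m>\kappa^2$. Then $m\asymp\tau^2$.

Note that $Y_x=q(s)/(1+s)^2\lesssim\kappa^2$. Put $V=Y(1-Y)$. Applying (21) to $V$ and to $V^2$ gives
$$m\int V\,d\mu\lesssim\kappa^2,\qquad m\int V^2d\mu\lesssim\kappa^2\int V\,d\mu+\kappa^3 .$$
Hence $\mu(0\le t\le2)\lesssim\int V^2d\mu\lesssim(\kappa/\tau)^3$. Since $\rho_\ell\ge0$, (22) gives
$$m\,\mu(t\ge2)\le m\int\chi\,d\mu\lesssim\kappa^2\mu(1\le t\le2)+\kappa^3+\tau^3\mu(\Omega_+).$$
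Together these yield $\mu(\Omega_+)\lesssim(\kappa/\tau)^3+\tau\mu(\Omega_+)$. As $\tau$ is small, the claim follows.

Now (22), combined with (21) for $F=\chi$, proves (20). ∎

## 7. Proofs of Theorem 2 and Corollary 3

From here on, constants may depend on the family, but not on $(\epsilon,\delta)$.

**Non-degeneracy.** Put $e(s)=|\epsilon||1-s|+|\delta|(1+s)$. We claim that
$$q_0(s)\asymp e(s)^2\qquad(s\ge0).\tag{23}$$
The upper bound is clear, and so is the lower bound in case (i).

In case (ii), the triangle inequality gives $|\epsilon||1-s|\lesssim\sqrt{q_0}+|\delta|(1+s)$. For $s\in[\frac12,2]$, the last term is $O(\sqrt{q_0})$ because $\mathbb Ea^2>0$. For other $s$, it is at most $3|\delta||1-s|$ and can be absorbed on the left. This proves (23).

The substitution $v=(1-s)/(1+s)$ now gives
$$\ell_0\asymp\int_{-1}^1\frac{dv}{\epsilon^2v^2+\delta^2}\asymp\frac1{\kappa|\delta|}.\tag{24}$$

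**Centring.** For $p,r=O(\kappa)$, let $M=\begin{pmatrix}1&p\\\bar r&1\end{pmatrix}$ and $\tilde T=MTM^{-1}$. With $\Lambda=e^{\xi/2+i\phi}$, the matrix $\tilde T$ is proportional to
$$\begin{pmatrix}\Lambda(1-b\bar r)+p(\bar c-\bar r)&\Lambda(b-p)+p(1-p\bar c)\\ \bar r\Lambda(1-b\bar r)+\bar c-\bar r&\bar r\Lambda(b-p)+1-p\bar c\end{pmatrix}.$$
Its parameters are thus smooth in $(\xi,b,c,p,r)$ near $0$, uniformly in $\phi$. They satisfy $\tilde\phi=\phi+O(\kappa^2)$ and
$$\tilde b=b-(1-e^{-i\phi})p+O(\kappa^2),\qquad\tilde c=c-(1-e^{-i\phi})r+O(\kappa^2),$$
$$\tilde\xi=\xi+\Theta+O(\kappa^3),\qquad\Theta=2\operatorname{Re}\big[(1+e^{-i\phi})(p\bar c-r\bar b)+2i\sin\phi\;p\bar r\big].$$

The continuous map
$$(p,r)\mapsto(p,r)+\frac{(\mathbb E\tilde b,\mathbb E\tilde c)}{1-\mathbb Ee^{-i\phi}}=\frac{(\mathbb Eb,\mathbb Ec)}{1-\mathbb Ee^{-i\phi}}+O(\kappa^2)$$
sends a suitable ball of radius $O(\kappa)$ into itself. Choose a fixed point by Brouwer's theorem. Then $\mathbb E\tilde b=\mathbb E\tilde c=0$, and
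$$p+r=2\epsilon u^\circ+O(\kappa^2),\qquad\tilde b+\tilde c=2\epsilon\hat u+O(\kappa^2).\tag{25}$$

**Sharper remainders.** On the real subspace $\mathcal V=\{\xi=0,\ b=c,\ p=r\}$, both $T$ and $M$ are automorphisms of $\mathbb D$. So $\tilde\xi$ and $\tilde b-\tilde c$ vanish on $\mathcal V$, and so do their Taylor polynomials. By the mean value theorem, their remainders after order $j$ are $O(\kappa^j\operatorname{dist}(\cdot,\mathcal V))$. In particular,
$$\tilde b-\tilde c=b-c-(1-e^{-i\phi})(p-r)+O\big(\kappa(|\delta|+|p-r|)\big).$$
Taking expectations first gives $p-r=O(|\delta|)$. It then gives
$$p-r=2\delta w^\circ+O(\kappa|\delta|),\qquad\tilde b-\tilde c=2\delta\hat w+O(\kappa|\delta|),\qquad\tilde\xi=\xi+\Theta+O(\kappa^2|\delta|).\tag{26}$$

In the variables $b\pm c$ and $p\pm r$, every term of $\Theta$ contains one of the differences. Hence $\Theta=O(\kappa|\delta|)$. For the same reason, at a cost of $O(\kappa^2|\delta|)$ we may make the following replacements in $\Theta$:
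$$\phi\to2\eta,\qquad b,c\to\epsilon u\pm\delta w,\qquad p,r\to\epsilon u^\circ\pm\delta w^\circ .$$
After this, $\operatorname{Re}(p\bar c-r\bar b)$ and $\operatorname{Re}(2i\sin\phi\,p\bar r)$ have the opposite expectations $\pm2\operatorname{Im}(p\bar r)\,\mathbb E\sin2\eta$. Also $p\bar c-r\bar b=2\epsilon\delta(w^\circ\bar u-u^\circ\bar w)$. Thus
$$\tilde m:=-\mathbb E\tilde\xi=m_0+O(\kappa^2|\delta|).\tag{27}$$

**Application of Theorem 1.** Use the identity $b-sc=\frac{1-s}2(b+c)+\frac{1+s}2(b-c)$ for the pairs $(\tilde b,\tilde c)$ and $(p,r)$. By (25) and (26),
$$\tilde b-s\tilde c=\epsilon(1-s)\hat u+\delta(1+s)\hat w+O(\kappa e(s)),\qquad|p-sr|\lesssim e(s).$$
Also $\tilde\xi=-4\delta a+O(\kappa|\delta|)$. By (23), the polynomial $\tilde q$ of $\tilde T$ satisfies
$$\tilde q=(1+O(\kappa))\,q_0\quad\text{uniformly on }[0,\infty).\tag{28}$$

It follows that $\tilde T$ satisfies (H1)–(H3) with a fixed $K$ and with $O(\kappa)$ in place of $\kappa$. Its error parameter is $\tau\lesssim\kappa+\sqrt{|\mathcal C\delta|}$. The map $M$ also satisfies the inequality in (H3) for $\tilde q$.

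The measure $M_*\mu$ is stationary for $\tilde T$. Put $\tilde U=U_{\tilde q,\tilde m}$. By Theorem 1(a), the $\mu$-law of $\tilde U(|Mz|^2)$ is within Kolmogorov distance $O(\tau)$ of the uniform law. By Lemma 7 applied to $M$, the same holds for $\tilde U(|z|^2)$.

**Replacing $(\tilde q,\tilde m)$ by $(q_0,m_0)$.** Write $U_{q,m}=\Upsilon(m\ell,x/\ell)$. Here $\Upsilon(A,\cdot)$ is the distribution function of a variable $X\in[0,1]$ with density proportional to $e^{-Av}$. This density is monotone, and so
$$|\partial_v\Upsilon|\le\frac1{\min(v,1-v)}.$$
Furthermore,
$$|\partial_A\Upsilon|=|\operatorname{Cov}(X,\mathbf 1_{X\le v})|\le\min(\mathbb EX,1-\mathbb EX)\le\min(1,|A|^{-1}).$$
By (28), the replacement changes both $v=x/\ell$ and $1-v$ by a factor $1+O(\kappa)$. By (24), (27) and (28), it changes $A=m\ell$ by $O(\kappa(1+|A|))$. Hence $\sup|\tilde U-U_{q_0,m_0}|=O(\kappa)$. This proves the first statement of Theorem 2.

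Conjugation does not change $\gamma$, and
$$\operatorname{Re}\mathbb E\big(\tilde b\,\overline{\tilde c}\big)=2\mathcal D\epsilon^2-\delta^2\mathbb E|\hat w|^2+O(\kappa^3).$$
The function $m\coth(m\ell/2)$ has bounded partial derivatives in the variables $m$ and $1/\ell$. The replacement changes each of these variables by $O(\kappa^2|\delta|)$. So Theorem 1(c) gives the second statement. Only (27) was used about $m_0$, which proves the last assertion. ∎

**Proof of Corollary 3.** Put $\nu=|\epsilon|+\delta/|\epsilon|$. We may assume that $\nu$ is small. Then case (ii) of Theorem 2 applies, with error $O(\nu)$, since $2\sqrt\delta\le\nu$.

Let $X=\lambda s/(1-s)$, and suppose first that $X\le\log(1/\nu)$. For $s'\le s$,
$$\frac{\delta}{|\epsilon|(1-s')}\le\frac\delta{|\epsilon|}\Big(1+\frac X\lambda\Big)\lesssim\nu(1+X).$$
Therefore $q_0(s')=2\mathcal D\epsilon^2(1-s')^2\big(1+O(\nu(1+X))\big)$. Also $m_0=4\mathcal C\delta(1+O(\nu))$. Integrating, we get
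$$m_0x(s)=X+O(\nu X(1+X)),\qquad\text{hence}\qquad e^{-m_0x(s)}=e^{-X}+O(\nu).$$
Taking $X=\log(1/\nu)$ shows that $e^{-m_0\ell_0}=O(\nu)$. So $1-U_{q_0,m_0}(s)=e^{-X}+O(\nu)$ in this range. For larger $X$, both $1-U_{q_0,m_0}(s)$ and $e^{-X}$ are $O(\nu)$, since they decrease in $s$. ∎

## 8. Proof of Theorem 4

Put $\Pi_N=T_N\cdots T_1$. For $z\in\overline{\mathbb D}$ let $z_k=\Pi_kz$ and
$$S_N(z)=\log|(\Pi_N)_{21}z+(\Pi_N)_{22}|=\sum_{k=1}^N\log\big|(T_k)_{22}(1+\bar c_kz_{k-1})\big|,$$
where $c_k$ is the parameter $c$ of $T_k$. A matrix $\Pi$ that maps $\mathbb D$ into itself satisfies $|\Pi_{21}|\le|\Pi_{22}|$ and $|\Pi_{11}|+|\Pi_{12}|\le2|\Pi_{22}|$. Hence $\log\|\Pi_N\|=S_N(0)+O(1)$.

**A martingale decomposition.** Put $\varsigma=\delta+\epsilon^2$, so that $\kappa^2\lesssim\varsigma\lesssim\kappa$. By (F), $b,c=\epsilon u+O(\varsigma)$. Choose $\psi(z)=\alpha_1z+\alpha_2z^2$ so that the coefficients of $z$ and $z^2$ vanish in the holomorphic function
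$$\Psi(z)=\mathbb E\big[\log(1+\bar cz)+\psi(Tz)-\psi(z)\big].$$
This is a linear system with matrix $\mathrm{diag}(\mathbb Ee^{2i\eta}-1,\mathbb Ee^{4i\eta}-1)+O(\kappa)$ and right side $(-\mathbb E\bar c,\frac12\mathbb E\bar c^2)$. Its solution satisfies
$$\alpha_1=\epsilon\overline{u^\circ}+O(\varsigma),\qquad\alpha_2=O(\kappa^2).$$

On $|z|\le2$, the terms of degree at least three sum to $O(\kappa^2)$ in $Tz$ and to $O(\kappa)$ in $(Tz)^2$. Thus $\Psi-\Psi(0)=O(\kappa^3)$ there. So $R=\operatorname{Re}(\Psi-\Psi(0))$ has $C^1(\overline{\mathbb D})$-norm $O(\kappa^3)$. By (6),
$$\gamma_1:=\mathbb E\log|T_{22}|+\operatorname{Re}\Psi(0)=\mathcal C\delta+\mathcal D\epsilon^2+O(\kappa\varsigma)\gtrsim\kappa^2 .$$

Add the telescoping terms $\operatorname{Re}[\psi(z_k)-\psi(z_{k-1})]$ to the sum defining $S_N$. This gives
$$S_N(z)=N\gamma_1+\mathcal M_N+\sum_{k<N}R(z_k)+O(\kappa),\tag{29}$$
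where $\mathcal M_N$ is a martingale with increments $\epsilon\operatorname{Re}(\overline{\hat u_k}\,z_{k-1})+O(\varsigma)=O(\kappa)$.

**Mixing.** By (29) and Azuma's inequality, there is $c_*>0$ such that, uniformly in $z\in\overline{\mathbb D}$,
$$\mathbb P\big(S_N(z)<c_*\kappa^2N-1\big)\le e^{-c_*\kappa^2N}.$$
For $z,z'\in\overline{\mathbb D}$ we have $|\Pi_Nz-\Pi_Nz'|=|z-z'|e^{-S_N(z)-S_N(z')}$, and this distance is at most $2$. Therefore
$$\mathbb E|\Pi_Nz-\Pi_Nz'|\lesssim e^{-c_*\kappa^2N}.$$
It follows that the law of $z_k$ converges to the unique stationary measure $\mu$ on $\overline{\mathbb D}$. By the Markov property it also follows that
$$|\operatorname{Cov}(R(z_k),R(z_{k+j}))|\lesssim\kappa^6e^{-c_*\kappa^2j}.$$
Hence $\operatorname{Var}\sum_{k<N}R(z_k)\lesssim N\kappa^4$.

**Conclusion.** Since $\mathbb E\mathcal M_N^2\lesssim N\kappa^2$, the Cauchy–Schwarz inequality gives
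$$N^{-1}\operatorname{Var}\log\|\Pi_N\|=N^{-1}\mathbb E\mathcal M_N^2+O(\kappa^3)+o(1)\qquad(N\to\infty).$$
By the form of the increments, the upper and lower limits of $N^{-1}\mathbb E\mathcal M_N^2$ are
$$\epsilon^2\int\Big(\mathcal D|z|^2+\tfrac12\operatorname{Re}\big(z^2\,\overline{\mathbb E\hat u^2}\big)\Big)d\mu+O(\kappa\varsigma).$$
Lemma 5, which uses only stationarity, gives $\int z^2d\mu=O(\kappa)$. Corollary 3 gives
$$\int|z|^2d\mu=\int_0^1e^{-\lambda s/(1-s)}ds+O\big(|\epsilon|+\delta/|\epsilon|\big).$$
The last integral equals $1-\lambda e^\lambda\int_\lambda^\infty v^{-1}e^{-v}dv$. The resulting errors in the variance are all $O(|\epsilon|^3+|\epsilon|\delta+\delta^2)$. ∎

## References

[1] F. Dorsch, H. Schulz-Baldes, *Random Möbius dynamics on the unit disc and perturbation theory for Lyapunov exponents*, Discrete Contin. Dyn. Syst. B 27 (2022), 945–976; arXiv:2008.02174.

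[2] L. Pastur, A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer, 1992.

[3] R. Schrader, H. Schulz-Baldes, A. Sedrakyan, *Perturbative test of single parameter scaling for 1D random media*, Ann. Henri Poincaré 5 (2004); arXiv:math-ph/0405019.

[4] C. Sadel, H. Schulz-Baldes, *Random Lie group actions on compact manifolds: a perturbative analysis*, Ann. Probab. 38 (2010).

[5] W. Kohler, G. C. Papanicolaou, *Power reflection from a lossy one-dimensional random medium*, SIAM J. Appl. Math. 30 (1976).

[6] V. Freilikher, M. Pustilnik, I. Yurkevich, *Effect of absorption on the wave transport in the strong localization regime*, Phys. Rev. Lett. 73 (1994).

[7] C. Texier, A. Comtet, *Universality of the Wigner time delay distribution for one-dimensional random potentials*, Phys. Rev. Lett. 82 (1999); arXiv:cond-mat/9812196.

[8] Y. V. Fyodorov, *Reflection resonances in the one-dimensional Anderson localization: finite-length statistics, Wigner time delay, and boundary eigenfunctions*, arXiv:2608.15562.

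[9] S. A. Ramakrishna, E. K. Das, G. V. Vijayagovindan, N. Kumar, *Super-reflection of light from a random amplifying medium with disorder in the complex refractive index: statistics of fluctuations*, arXiv:cond-mat/9908303.

[10] L. I. Deych, A. Yamilov, A. A. Lisyansky, *Single parameter scaling in 1-D localized absorbing systems*, arXiv:cond-mat/0101296.

[11] H. Furstenberg, Y. Kifer, *Random matrix products and measures on projective spaces*, Israel J. Math. 46 (1983).

[12] A. D. Barbour, *Stein's method for diffusion approximations*, Probab. Theory Related Fields 84 (1990).

[13] E. Bolthausen, *An estimate of the remainder in a combinatorial central limit theorem*, Z. Wahrsch. Verw. Gebiete 66 (1984).
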